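\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CF}{\mathcal{F}}

\begin{document}

\title{A Short Proof of Convergence in Models with\\
Bounded Expected Relative Hazard Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{OR} showed that stochastic sequences in $[0,1]$ with ``bounded expected
relative hazard rates'' tend to $1$ with high probability if their steps are
small, and almost surely if their steps shrink fast enough. We give short proofs
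of both theorems in their full generality. The first follows from Chebyshev's
inequality. The second follows, path by path, from L\'evy's strong law and one
summation by parts. Neither proof uses an exponential supermartingale or a
stopping time. The second proof also gives a necessary and sufficient condition:
the sequence tends to $1$ exactly when it is not summable.
\end{abstract}

\section{Introduction}

In many models of learning, an action gains weight only when somebody tries it.
The probability $P_t$ of choosing an optimal action then increases, on average, at
a rate proportional to $P_t(1-P_t)$. This drift vanishes at zero, so a run of bad
luck may remove the optimal actions for good. The basic question about such models
is when this can be ruled out.

\citet{OR} give two general answers, restated below as Theorems~\ref{T small}
and~\ref{T shrinking}. With \emph{small step-size}, the sequence tends to $1$ with
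high probability. With suitably \emph{shrinking step-size}, it does so almost
surely. Corollary~\ref{C as} specializes the second answer to the step-size
$1/(t+2)$. This paper provides simpler proofs of all three statements.

The argument for shrinking step-size goes as follows. Divide each increment of the
sequence by its step-size. If the sequence is not summable and stays away from
$1$, then the law of large numbers sends the partial sums of these rescaled
increments to infinity. Hence the partial sums attain a minimum, and when counted
from that time they are all nonnegative. Multiplying the increments by
non-increasing weights preserves this property. Thus the original sequence never
again falls below its value at that time. Keeping part of the drift in this
comparison excludes every limit other than $1$ at once.

For small step-size, the total expected drift is at most $1$, because the sequence
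lives in $[0,1]$. The variance of each step is at most a small multiple of its
drift. The total noise is therefore small, and it is unlikely to carry the
sequence from its initial value to zero.

\bigskip

\textbf{Related literature.} The only earlier proofs of the general statements
known to us are those of \citet{OR}. They build an exponential supermartingale,
following \citet{Norman} and \citet{LT}. The framework below, and the idea of
dividing the increments by the step-size, are taken from \citet{OR}.

For the two-armed bandit algorithm with deterministic step-size, \citet{LPT} prove
convergence results of both kinds. The work closest to our argument is
\citet[Proposition~2 of the arXiv version]{LP}. They show, for that algorithm and
in particular for non-increasing steps, that the sequence tends to zero exactly
when it is summable. The summability criterion, and the use of the martingale law
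of large numbers to establish it, are thus due to them. Our contribution is the
summation by parts from a minimum, which replaces the rest of their proof and
works for general rules with random step-size. \citet{TV} also sum by parts in the
bandit problem, for the different purpose of controlling the deviations of payoffs
from their averages.

The principle that a process is unlikely to fall far if its variance is dominated
by its drift goes back to \citet{DS}. Second-moment bounds on the probability of
converging to zero appear in \citet{LPT} and \citet{LP}.

\section{Convergence for sequences with small and shrinking step-size}

\subsection{Framework}

This subsection recalls the setting of \citet{OR} and one classical fact.

\bigskip

\textbf{(a) Probability space.} We work on a probability space
$(\Omega,\CF,\Prob)$ with an arbitrary filtration $\{\CF_t\}_{t\in\N_0}$ and write
$\E_t$ for conditional expectation given $\CF_t$. Relations between random
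variables are meant almost surely.

\bigskip

\textbf{(b) Updating rule and targets.} An \emph{updating rule} $\Pi$ consists of
random maps $\Pi_t:[0,1]\to[0,1]$, $t\in\N$, where $\Pi_t$ is $\CF_t$--measurable.

\begin{definition}
Let $\{\delta_t\}_{t\in\N_0}$ be nonnegative and adapted. The rule $\Pi$ has
\emph{weakly bounded expected relative hazard rates (WBERHR)} with lower bounds
$\delta_t$ if
\begin{align}\label{E wberhr}
\E_t[\Pi_{t+1}(p)]-p\geq\delta_t\,p(1-p),\qquad p\in[0,1],\ t\in\N_0.
\end{align}
If also $\inf_t\delta_t>0$, it has \emph{bounded expected relative hazard rates
(BERHR)}. The infimum may be random.
\end{definition}

Given a constant $P_0\in[0,1]$ and adapted step-sizes $\theta_t\in[0,1]$, define
$P^\theta$ by $P^\theta_0:=P_0$ and
\begin{align}\label{E recursion}
P^\theta_{t+1}:=P^\theta_t+\theta_t\left(X_{t+1}-P^\theta_t\right),
\end{align}
where $X_{t+1}:=\Pi_{t+1}(P^\theta_t)\in[0,1]$. We call $X_{t+1}$ the
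\emph{target} and write $m_t:=\E_t[X_{t+1}]$. Then WBERHR gives\footnote{As in
\citet{OR}, it is understood that $\Pi_{t+1}$ and \eqref{E wberhr} may be
evaluated at the current, $\CF_t$--measurable, value of the sequence.}
\begin{align}\label{E drift}
m_t-P^\theta_t\geq\delta_tP^\theta_t\left(1-P^\theta_t\right).
\end{align}

\bigskip

\textbf{(c) Convergence to optimality.} By \eqref{E drift}, $P^\theta$ is a
bounded submartingale, so it has a limit $P^\theta_\infty$. \emph{Convergence to
optimality} means that this limit equals $1$.

\bigskip

We shall use L\'evy's strong law (see, e.g., \citet{Freedman}). Its standard proof
is included to keep the paper self-contained.

\begin{lemma}\label{L levy}
Let $\{X_t\}_{t\in\N}$ be any adapted sequence in $[0,1]$ and let
$m_t:=\E_t[X_{t+1}]$. Then $\sum_{t<n}X_{t+1}\big/\sum_{t<n}m_t\to1$ almost surely
on the event $\{\sum_tm_t=\infty\}$.
\end{lemma}

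\begin{proof}
Since $X_{t+1}^2\leq X_{t+1}$, we have
\begin{align}\label{E variance}
\E_t\left[(X_{t+1}-m_t)^2\right]\leq m_t(1-m_t).
\end{align}
Let $B_n:=1+\sum_{t<n}m_t$. As $m_t/B_{t+1}^2\leq1/B_t-1/B_{t+1}$, the martingale
$\sum_{t<n}(X_{t+1}-m_t)/B_{t+1}$ has second moments at most $1$, so it converges.
By Kronecker's lemma, $\sum_{t<n}(X_{t+1}-m_t)/B_n\to0$ on $\{B_n\to\infty\}$.
\end{proof}

\subsection{Example for the role of summability}

The following variant of \citet[Proposition~4]{LPT} shows how convergence to
optimality can fail. Let $U_1,U_2,\ldots$ be independent and uniform on $[0,1]$.
Set $\Pi_t(p):=0$ if $U_t\leq(1-p)^2$, and $\Pi_t(p):=1$ otherwise. This rule has
BERHR with $\delta_t=1$.

Take $P_0\in(0,1)$ and deterministic step-sizes. As long as all targets are zero,
$P^\theta_t$ equals $p_t:=P_0\prod_{u<t}(1-\theta_u)$. The targets remain zero
forever with probability $\prod_t(1-p_t)^2$, which is positive exactly when
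$\sum_tp_t<\infty$. For instance, $\theta_t=2/(t+3)$ gives
$p_t=2P_0/((t+1)(t+2))$, and so $\Prob(P^\theta_\infty=0)>0$.
Theorem~\ref{T shrinking} shows that, under its first two conditions, summability
is the only way to fail.

\subsection{Convergence results}\label{SS results}

The three results in this subsection are numbered as in \citet{OR}.

\begin{theorem}\label{T small}
Let $\Pi$ have WBERHR with $\sum_t\delta_t^2=\infty$, and let $P_0>0$. For each
$\varepsilon>0$ there is a constant $c\in(0,1)$, determined by $P_0$ and
$\varepsilon$ alone, such that the step-sizes $\theta_t:=c\,(1\wedge\delta_t)$
yield $\Prob(P^\theta_\infty=1)>1-\varepsilon$.
\end{theorem}

The proof, in Appendix~\ref{A proofs}, shows that the martingale part of
$P^\theta$ has variance at most $2c$.

The next theorem concerns an arbitrary adapted sequence. Its last assertion is the
theorem of \citet{OR}, and \eqref{E criterion} sharpens it.

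\begin{theorem}\label{T shrinking}
Let $P=\{P_t\}_{t\in\N_0}$ be an adapted sequence in $[0,1]$ with the following
two properties.
\begin{enumerate}
\item \emph{Non-summable Relative Hazard Rates:} There are adapted $\delta_t>0$
with $\sum_t\delta_t=\infty$ such that
$\E_t[P_{t+1}]-P_t\geq\delta_tP_t(1-P_t)$ for all $t$.
\item \emph{WBERHR Stretchable:} There are adapted, non-increasing
$\theta_t\in(0,1]$ and a random variable $\tilde\delta>0$ such that, for all $t$,
\[
-P_t\leq\frac{P_{t+1}-P_t}{\theta_t}\leq1-P_t
\qquad\text{and}\qquad\frac{\delta_t}{\theta_t}>\tilde\delta.
\]
\end{enumerate}
Then, almost surely, $P$ has a limit $P_\infty$ and
\begin{align}\label{E criterion}
P_\infty=1\quad\Longleftrightarrow\quad\sum_{t=0}^\infty P_t=\infty.
\end{align}
In particular, $P_\infty=1$ almost surely if $P$ also has the following property.
\begin{enumerate}
\setcounter{enumi}{2}
\item \emph{Relatively Fast Shrinking:} For each $y\in\R$, almost surely
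$P_t\geq y\theta_t$ for some $t$.
\end{enumerate}
\end{theorem}

This proof is also in Appendix~\ref{A proofs}. After one application of
Lemma~\ref{L levy} it deals with a single path, so the randomness of
$\tilde\delta$ and of the step-sizes causes no extra work.

Criterion \eqref{E criterion} makes the case of harmonic step-sizes immediate:

\begin{corollary}\label{C as}
If $\Pi$ has BERHR, $P_0>0$, and $\theta_t=1/(t+2)$, then
$\Prob(P^\theta_\infty=1)=1$.
\end{corollary}

\begin{proof}
By \eqref{E recursion} and \eqref{E drift}, $P^\theta$ satisfies Conditions~1
and~2, with $\theta_t\delta_t$ in place of $\delta_t$ and
$\tilde\delta=\frac12\inf_t\delta_t$. Since the targets are nonnegative,
$P^\theta_t\geq P_0\prod_{u<t}(1-\theta_u)=P_0/(t+1)$, which is not summable.
Now apply \eqref{E criterion}.
\end{proof}

\subsection{Extended framework}

\citet{OR} also allow a state $\sigma_t$ in a convex set
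$\mathfrak S\subset\R^D$, updated by
$\sigma_{t+1}=\sigma_t+\theta_t(\Pi_{t+1}(\sigma_t)-\sigma_t)$, where now
$\Pi_{t+1}$ maps $\mathfrak S$ to itself. Performance is
$P^\theta_t=\mathfrak A(\sigma_t)$ for a linear \emph{aggregator}
$\mathfrak A:\mathfrak S\to[0,1]$. By linearity, \eqref{E recursion} holds with
the target $X_{t+1}=\mathfrak A(\Pi_{t+1}(\sigma_t))\in[0,1]$. Their hazard rate
condition for such systems gives \eqref{E drift}. Our proofs use nothing else
about the rule.

\begin{remark}
Theorem~\ref{T small} and Corollary~\ref{C as} hold in this extended framework,
with the same proofs.
\end{remark}

\section{Application to a learning model}

We illustrate \eqref{E criterion} with the model of \citet{ER}, whose convergence
is known from \citet{Beggs}, \citet{HP}, and \citet{OR}. Each of finitely many
actions has a positive initial attraction and a fixed payoff distribution on
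$[0,1]$. In each period an action is chosen with probability proportional to its
attraction, and a fresh draw of its payoff is added to that attraction. The
optimal actions have mean payoff $\mu$, and the others have mean payoff at most
$\nu$, where $0\leq\nu<\mu$.

Let $V_t$ be the total attraction and $P_t$ the share of the optimal actions.
Attractions never decrease and $V_t\leq V_0+t$. Hence $P_t\geq P_0V_0/(V_0+t)$,
so $P$ is not summable. The payoff $R_{t+1}$ satisfies
$\E_t[R_{t+1}]\geq\mu P_t$, so Lemma~\ref{L levy} gives $V_t\to\infty$.

Let $I_{t+1}$ be the indicator of an optimal choice and set $\theta_t:=1/(V_t+1)$.
This sequence is non-increasing and not summable. We have
\[
P_{t+1}-P_t=\frac{R_{t+1}}{V_t+R_{t+1}}\,(I_{t+1}-P_t),
\qquad 0\leq\frac{R_{t+1}}{V_t+R_{t+1}}\leq\theta_t,
\]
and
\[
\E_t[P_{t+1}]-P_t\geq\left(\frac{\mu}{V_t+1}-\frac{\nu}{V_t}\right)P_t(1-P_t)
=\theta_t\left(\mu-\nu-\frac{\nu}{V_t}\right)P_t(1-P_t).
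\]
Restart the sequence at the first time that $V_t\geq2\nu/(\mu-\nu)$. From then on,
Conditions~1 and~2 hold with $\delta_t=\theta_t(\mu-\nu)/2$. By
\eqref{E criterion}, $P_\infty=1$ almost surely.

\section{Discussion}

Theorem~\ref{T shrinking} separates two roles of shrinking step-size. Its
monotonicity lets the sequence keep the advantage that the law of large numbers
gives to the targets. Fast decay serves only to make $\sum_tP_t$ diverge. When
$P_t$ is the conditional probability of an optimal choice, this divergence means,
by the conditional Borel--Cantelli lemma, that optimal actions are tried
infinitely often.

The argument needs both monotone steps and a positive drift. It therefore does not
replace the results of \citet{LPT} for non-monotone steps or equally good arms,
nor the rates of convergence of \citet{LP}.

\appendix

\section{Proofs of the theorems in Section~\ref{SS results}}\label{A proofs}

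The two proofs are independent of each other.

\begin{proof}[Proof of Theorem~\ref{T small}]
Take $c:=(1\wedge\varepsilon)P_0^2/3$ and write $P$ for $P^\theta$. The drift
$d_t:=\E_t[P_{t+1}]-P_t=\theta_t(m_t-P_t)$ satisfies
\[
d_t\geq\theta_t\delta_tP_t(1-P_t)\geq0
\qquad\text{and}\qquad
\E\Big[\sum_{t=0}^\infty d_t\Big]=\E[P_\infty]-P_0\leq1.
\]
Since $\sum_t\theta_t\delta_t=c\sum_t(\delta_t\wedge\delta_t^2)=\infty$, it
follows that $P_\infty\in\{0,1\}$.

The martingale $M_n:=P_n-P_0-\sum_{t<n}d_t$ has increments
$\theta_t(X_{t+1}-m_t)$. Using in turn \eqref{E variance}, then $m_t\geq P_t$, and
then $\theta_t\leq c\delta_t$ and $\theta_t\leq c$, we get
\begin{align}\label{E noise}
\E_t\left[(M_{t+1}-M_t)^2\right]\leq\theta_t^2m_t(1-m_t)
\leq\theta_t^2P_t(1-P_t)+\theta_t^2(m_t-P_t)\leq2c\,d_t.
\end{align}
Thus $M$ converges and $\E[M_\infty^2]\leq2c$. If $P_\infty=0$, then
$M_\infty\leq-P_0$. By Chebyshev's inequality, this has probability at most
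$2c/P_0^2<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T shrinking}]
The bounded submartingale $P$ converges. By Conditions~1 and~2, the targets
$X_{t+1}:=P_t+(P_{t+1}-P_t)/\theta_t$ lie in $[0,1]$ and satisfy
\[
m_t:=\E_t[X_{t+1}]\geq P_t+\tilde\delta P_t(1-P_t).
\]
Discarding a null set, fix a path on which these facts, the hypotheses, and the
conclusion of Lemma~\ref{L levy} hold.

Clearly $P_\infty=1$ implies $\sum_tP_t=\infty$. For the converse, suppose that
$\sum_tP_t=\infty$ but $P_\infty<1$. Then there is an $\eta>0$ with
$m_t\geq(1+2\eta)P_t$ for all large $t$. By Lemma~\ref{L levy},
\[
S_n:=\sum_{t<n}\bigl(X_{t+1}-(1+\eta)P_t\bigr)\longrightarrow\infty,
\]
so $S$ attains its minimum at some time $s$. For $n>s$, summation by parts gives
\begin{align}
P_n-P_s-\eta\sum_{t=s}^{n-1}\theta_tP_t
&=\sum_{t=s}^{n-1}\theta_t(S_{t+1}-S_t)\nonumber\\
&=\theta_n(S_n-S_s)+\sum_{t=s+1}^{n}(\theta_{t-1}-\theta_t)(S_t-S_s)\geq0.
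\label{E parts}
\end{align}
Hence $P_\infty\geq\eta\sum_{t\geq s}\theta_tP_t$. This sum is positive because
$\sum_tP_t=\infty$, so $P_\infty>0$. The sum is also finite, so
$\sum_t\theta_t<\infty$. But
$\delta_tP_t(1-P_t)\leq\theta_t(m_t-P_t)\leq\theta_t$ and $0<P_\infty<1$.
Therefore $\sum_t\delta_t<\infty$, contrary to Condition~1. This proves
\eqref{E criterion}.

Finally, on a path with $\sum_tP_t<\infty$ we have $P_t\to0$, and so, for every
$n$,
\[
P_n=\sum_{t\geq n}(P_t-P_{t+1})\leq\sum_{t\geq n}\theta_tP_t
\leq\theta_n\sum_{t\geq0}P_t.
\]
Thus $\sup_nP_n/\theta_n<\infty$ on such a path. Condition~3, applied to all
$y\in\N$, says that this has probability zero.
\end{proof}

The statement of Theorem~\ref{T small} does not specify $c$, but the proof of
\citet{OR} gives a larger constant than ours, of order $P_0/\log(1/\varepsilon)$.
If that order is wanted, their supermartingale can be read off from
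\eqref{E noise}. Let $\lambda:=1/(2c)$. Since $|M_{t+1}-M_t|\leq c$ and
$e^{-x}\leq1-x+x^2$ for $|x|\leq1$,
\[
\E_t\left[e^{-\lambda(P_{t+1}-P_t)}\right]
\leq e^{-\lambda d_t}(1+\lambda d_t)\leq1.
\]
Hence $\Prob(P_\infty=0)\leq\E[e^{-\lambda P_\infty}]\leq e^{-P_0/(2c)}$.

We close by comparing the almost sure arguments. \citet{OR} first show that the
limit is $0$ or $1$ (their Lemma~2.1) and prove an exponential moment inequality
by calculus (their Lemma~A.1). They then restrict to an event on which
$\tilde\delta$ is bounded below, and apply optional stopping to a supermartingale
whose exponent changes with time until it is frozen at a stopping time. To verify
Condition~3 in Corollary~\ref{C as}, they supplement the bound
$P^\theta_t\geq P_0/(t+1)$ with a second stopping argument over geometrically
growing blocks of time (their Lemma~A.3). Here Lemma~\ref{L levy} and
\eqref{E parts} take the place of all these steps, and that bound alone yields the
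corollary.

For the two-armed bandit, \citet{LP} also begin by showing that the limit is $0$
or $1$. They use the law of large numbers to bound $P_t/\theta_t$ from below and
deduce that $\sum_t\theta_t^2<\infty$. They then invoke an estimate from
\citet{LPT} that compares $P_n$ with $\sum_{t\geq n}\theta_t^2$ on
$\{P_\infty=0\}$, and reach a contradiction at a last exit time. The proof above
keeps only the law of large numbers, and everything after it is deterministic.

{\small
\begin{thebibliography}{99}
\bibitem[Freedman(1973)]{Freedman}
Freedman, D. (1973). Another note on the Borel--Cantelli lemma and the strong law,
with the Poisson approximation as a by-product. \emph{Annals of Probability},
1:910--925.
\end{thebibliography}

}

\end{document}
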